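\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}\newcommand{\C}{{\mathbb C}}
\newcommand{\psd}{{\mathcal P}}\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Vv}{{\mathcal V}}\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Ee}{{\mathcal E}}\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\gtp}{{\mathfrak p}}\newcommand{\gtq}{{\mathfrak q}}
\newcommand{\gtm}{{\mathfrak m}}\newcommand{\gtn}{{\mathfrak n}}
\newcommand{\gta}{{\mathfrak a}}\newcommand{\gtb}{{\mathfrak b}}
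\newcommand{\gtr}{{\mathfrak r}}
\newcommand{\Sper}{\operatorname{Sper}}\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Sos}[1]{{\Sigma{#1}^2}}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1.}}

\begin{document}

\title[Sums of squares in local rings with real residue field]{Positive semidefinite elements and sums of squares in local rings with arbitrary real residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an excellent local ring of dimension $1$ or $2$ with formally real residue field $\kappa$. We give conditions on its completion which imply that every positive semidefinite element of $A$ is a sum of squares. They are also necessary, in any embedding dimension, if the branches of $A$ have multiplicity smaller than an invariant $\mu(\kappa)\in\{5,6,\ldots,\infty\}$, and this bound is optimal. In embedding dimension $3$ we obtain the complete list of surfaces for every $\kappa$. This removes three hypotheses from Fernando's classification: that $\kappa$ has a unique ordering, that $\tau(\kappa)$ is finite, and that $A$ is henselian.
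\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s1}

Given a commutative ring $A$, let $\psd(A)$ be the set of elements that are non-negative at all points of the real spectrum $\Sper(A)$. It contains the set $\Sos{A}$ of sums of squares. We ask when the two sets are equal for an excellent local ring $(A,\gtm)$ whose residue field $\kappa$ is \emph{real}, that is, admits an ordering. A prime ideal or a point of a scheme is called \emph{real} if its residue field $k(\cdot)$ is real. We write $\rad$ for the Jacobson radical and $e(\cdot)$ for the multiplicity of a local ring.

\subsection*{Background}
Equality fails for excellent rings of real dimension $\geq3$ by a theorem of Fernando, Ruiz and Scheiderer \cite{frs}. Scheiderer \cite{sch2} proved that it holds for regular local rings of dimension $\leq2$, and he classified the one-dimensional case for $\kappa$ real closed. Surface germs of embedding dimension $3$ over $\R$ were classified in \cite{rz,f1,f2}.

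The closest earlier work is Fernando's article \cite{f3} on henselian rings of dimension $2$ and embedding dimension $3$. For every real $\kappa$ it gives a list of candidates \cite[Thm.1.5]{f3}. It proves $\psd(A)=\Sos{A}$ for part of that list when $\tau(\kappa)$, the supremum of the levels of the non-real finite extensions of $\kappa$, is finite \cite[Thm.1.8]{f3}. The two lists agree if $\kappa$ has a unique ordering \cite[Cor.1.9]{f3}.

\subsection*{Main results}
Let $A$ be a reduced excellent local ring of dimension $1$ or $2$ with normalization $B$. Let $\gtp_1,\ldots,\gtp_r$ be the non-maximal primes at which $A$ is not regular, and let $\gtq_j$ run over the primes of $B$ above them. Denote by $D_i$ and $C_j$ the normalizations of $A/\gtp_i$ and $B/\gtq_j$. Put $D:=\prod D_i$ and $C:=\prod C_j$; both are zero if $r=0$. There are natural maps
$$
B\xrightarrow{\ \rho\ }C\supset D.
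$$

\begin{defn}\label{rr}
An excellent local ring of dimension $1$ or $2$ with real residue field is \emph{real rational} if its completion $(A,\gtm)$ is reduced and satisfies:
\begin{itemize}
\item[(R1)] $\gtm=\{b\in\rad(B):\ \rho(b)\in D\}$, that is, $A$ is seminormal.
\item[(R2)] $B$ has at most rational singularities, and $C=\rho(B)+D$.
\item[(R3)] The maximal ideals of $B$ and $C$ are real, and the exceptional curves of the minimal resolution of $B$ have real function fields.
\item[(R4)] A unit of $B$ that is a sum of squares in the total ring of fractions is a sum of squares in $B$.
\end{itemize}
\end{defn}

Conditions (R1) and (R2) do not involve orderings. They are a form of van Straten's weak rationality \cite{vs}, and for a normal ring they say that the singularity is rational.

We also need an invariant of $\kappa$. Call a finite extension $F|k$ of real fields \emph{balanced} if each element of $\Sos{F}$ is a sum of squares of elements of trace zero over $k$. Define
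$$
\mu(\kappa):=\inf\{[F:k]:\ k|\kappa\text{ finite},\ F|k\text{ balanced}\}\in\N\cup\{\infty\}.
$$
Finally, a local ring has \emph{property} (Cl) if $\psd(A)$ is contained in the $\gtm$-adic closure of $\Sos{A}$.

\begin{thm}[Characterization]\label{main}
Let $A$ be an excellent local ring of dimension $1$ or $2$ with real residue field $\kappa$. Consider the assertions:
\begin{itemize}
\item[(a)] $A$ is real rational.
\item[(b)] $\psd(A)=\Sos{A}$.
\item[(c)] $\psd(\widehat A)=\Sos{\widehat A}$.
\item[(d)] $A$ has property {\rm(Cl)}.
\end{itemize}
Assertion {\rm(a)} always implies the other three. If $e(\widehat A/\gtp)<\mu(\kappa)$ for each minimal prime $\gtp$ of $\widehat A$, all four are equivalent.
\end{thm}

\begin{thm}[Sharpness]\label{sharp}
The following hold.
\begin{itemize}
\item[(i)] $\mu(\kappa)\geq5$ for every real field $\kappa$, and $\mu(\Q)=5$.
\item[(ii)] $\mu(\kappa)=\infty$ if $\kappa$ has a henselian valuation with real closed residue field. Examples are the real closed fields and $\R((t_1))\cdots((t_n))$.
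\item[(iii)] If $F|k$ is balanced, there is a complete local domain $A$ of dimension $2$, with residue field $k$ and multiplicity $[F:k]$, that satisfies $\psd(A)=\Sos{A}$ and is not real rational.
\end{itemize}
\end{thm}

Thus real rationality characterizes $\psd(A)=\Sos{A}$ over all real residue fields up to multiplicity $4$, and not in multiplicity $5$. If $F|k$ is balanced and $k|\kappa$ is finite, then $F|\kappa$ is balanced. Hence the characterization holds for \emph{all} rings with residue field $\kappa$ if and only if $\mu(\kappa)=\infty$. We do not classify the additional rings that appear from multiplicity $\mu(\kappa)$ on. For surfaces of embedding dimension $3$ there are none.

\begin{thm}[Embedding dimension three]\label{three}
Let $A$ be an excellent local ring of dimension $2$ and embedding dimension $3$ with real residue field $\kappa$. Then $\psd(A)=\Sos{A}$ if and only if $\widehat A$ is isomorphic to $\kappa[[x,y,z]]/(zx,zy)$ or to $\kappa[[x,y,z]]/(z^2-F)$, with $F$ one of:
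\begin{itemize}
\item[(i)] $ax^2+by^{2k}$ with $a\notin-\Sos{\kappa}$, $b\neq0$, $k\geq1$, subject to
\begin{itemize}
\item[$(*)$] each $c\in\kappa$ that is positive at all orderings where $a>0$ or $b>0$ belongs to $\Sos{\kappa}$;
\end{itemize}
\item[(ii)] $ax^2+y^{2k+1}$ with $a\notin-\Sos{\kappa}$, $k\geq1$;
\item[(iii)] $ax^2$ with $a\notin-\Sos{\kappa}$;
\item[(iv)] $x^2y+(-1)^kay^k$ with $a\notin-\Sos{\kappa}$, $k\geq3$;
\item[(v)] $x^2y$;
\item[(vi)] an irreducible form $x^3+axy^2+by^3$;
\item[(vii)] $x^3+ay^4$ with $a\notin-\Sos{\kappa}$;
\item[(viii)] $x^3+xy^3$;
\item[(ix)] $x^3+y^5$.
\end{itemize}
\end{thm}

\begin{remark}
Apart from $(*)$, this is Fernando's list of candidates. Condition $(*)$ is a true restriction. Over $\R((t))$ it holds for $tx^2+y^4$ and fails for $tx^2+ty^2$. Over $\R((s))((t))$ it holds for $sx^2+ty^2$, although both coefficients are negative at one of the four orderings.
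\end{remark}

\subsection*{Application: principal preorderings}
At the end of \cite[\S6]{f3} the saturation of principal preorderings in non-henselian rings is left open for residue fields that are not real closed. Theorem \ref{three} gives the following.

\begin{cor}
Let $S$ be an excellent regular local ring of dimension $2$ with real residue field, and let $F\in S$ be such that $\widehat S[z]/(z^2-F)$ is in the list of Theorem \ref{three}. If $f\in S$ is non-negative on $\{F\geq0\}\subset\Sper(S)$, then $f\in\Sos{S}+F\Sos{S}$.
\end{cor}

Indeed, $f$ is positive semidefinite in $S[z]/(z^2-F)$. So $f=\sum(a_i+zb_i)^2$ there, and $f=\sum a_i^2+F\sum b_i^2$.

\subsection*{Structure of the article}
Section \ref{s2} collects consequences of (Cl). Sections \ref{s3} and \ref{s4} prove the two halves of Theorem \ref{main}. Theorem \ref{three} is proved in Section \ref{s5} and Theorem \ref{sharp} in Section \ref{s6}.

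Several ideas come from elsewhere. Cutkosky \cite{cu} detected rational singularities through squares of integrally closed ideals. Obstructing sums of squares by sections with real zeros goes back to Hilbert; see \cite{bsv}. The patching of self-dual lattices in Section \ref{s4} is a classical device, applied to sums of squares on nonsingular affine surfaces in \cite{dkmv}; we use it on a resolution. The closure of $\Sos{A}$ in henselian rings is considered in the talk abstract \cite{talk}. We know of no written account of that talk, which may overlap with the henselian case of Theorem \ref{three}.

\section{Basic tools}\label{s2}

We use freely the Positivstellensatz, the Artin--Lang and Baer--Krull theorems, and the compactness of the constructible topology \cite{bcr}. A normal excellent surface has a minimal resolution $X$, through which every resolution factors \cite{li2}, \cite[\S27]{li1}. A singularity is rational if $H^1(X,\Oo_X)=0$, and then its divisor class group is finite \cite[Prop.17.1]{li1}.

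\subsection{Units, subspaces and completions}

\begin{lem}\label{units}
In a semilocal ring whose maximal ideals are real, each positive semidefinite unit $u$ is a sum of squares.
\end{lem}
\begin{proof}
The Positivstellensatz gives sums of squares $\sigma,\sigma'$ with $\sigma u=1+\sigma'$. The right side is a unit, so $u=\sigma(1+\sigma')/\sigma^2$.
\end{proof}

For a subset $V$ of a field, $\Sos{V}$ denotes the set of sums of squares of elements of $V$.

\begin{lem}\label{hyper}
Let $F|k$ be a finite extension of real fields. If $\Sos{V}=\Sos{F}$ for a proper $k$-subspace $V$, then $F|k$ is balanced. If $F|k$ is balanced, the equality holds for every hyperplane $V$.
\end{lem}
\begin{proof}
The hyperplanes are the multiples $\lambda\ker(\operatorname{Tr})$ with $\lambda\in F^\times$, and $\lambda^2\Sos{F}=\Sos{F}$.
\end{proof}

The next lemma is a general form of \cite[Lem.4.3]{f3}.

\begin{lem}[Density]\label{dense}
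If $A$ is a noetherian local ring, $\psd(A)$ is dense in $\psd(\widehat A)$. Hence {\rm(Cl)} passes from $A$ to $\widehat A$.
\end{lem}
\begin{proof}
Let $q$ be the sum of the squares of a set of generators of $\gtm$. Fix $f\in\psd(\widehat A)$ and $n\geq1$. As $f+q^n>0$ wherever $q\ne0$, there is an identity $\sigma(f+q^n)=q^{2m}+\sigma'$ with $\sigma,\sigma'\in\Sos{\widehat A}$. Approximating its terms, we find $g\in A$ congruent to $f$ modulo $\gtm^{2n}$ and
$$
\sigma_1g=q^{2m}+\sigma_2+\varepsilon,\qquad\sigma_1,\sigma_2\in\Sos{A},\quad\varepsilon\in\gtm^{4m+1}.
$$
Let $\beta\in\Sper(A)$ satisfy $g<_\beta0$. Its support is not $\gtm$, so $q>_\beta0$. If $|h|<_\beta1$ for all $h\in\gtm$, then $|\varepsilon|<_\beta q^{2m}$, which contradicts the identity. Hence the sets $\{h^2\geq1\}$ with $h\in\gtm$ cover $\{g<0\}$, and finitely many $h_j$ suffice. Then $g+(1+g^2)\sum h_j^{2n}$ lies in $\psd(A)$ and is congruent to $f$ modulo $\gtm^{2n}$.
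\end{proof}

\subsection{Real closure of ideals}
\emph{Until the end of Section \ref{s3}, $A$ is a complete local ring of dimension $1$ or $2$ with property {\rm(Cl)} and real coefficient field $\kappa$.} Put $U:=\Spec(A)\setminus\{\gtm\}$.

For $\beta\in\Sper(A)$ let $\Oo_\beta$ be the convex hull of $\kappa$ in the ordered residue field of $\beta$. This valuation ring dominates $A$, because the elements of $1+\gtm$ are squares. Let $f\in\psd(A)$ and $g\in A$. Compactness gives
\begin{equation}\label{comp}
\forall\beta\ \exists M\in\Sos{\kappa}:\ g+Mf\geq_\beta0\quad\Longrightarrow\quad\exists M\in\Sos{\kappa}:\ g+Mf\in\psd(A).
\end{equation}
For an ideal $I$ define
$$
I^*:=\{h\in A:\ h\in I\Oo_\beta\text{ for all }\beta\in\Sper(A)\}.
$$
This ideal contains the integral closure of $I$. Moreover $I^*J^*\subset(IJ)^*$ and $\gtm^*=\gtm$.

Let $\Vv$ be the set of discrete rank one valuations of the fields $k(\gtp)$, $\gtp\in U$, that dominate $A$ and have real residue field. We view them as maps $A\to\N\cup\{\infty\}$. Each $v\in\Vv$ satisfies $v(\sum f_i^2)=2\min v(f_i)$. It also satisfies $v(I^*)=v(I)$, since its ring contains some $\Oo_\beta$ by Baer--Krull.

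\begin{lem}\label{square}
If $J=J^*$ is $\gtm$-primary, then $(J^{2^k})^*=J^{2^k}$ for all $k$. In particular $A$ is reduced.
\end{lem}
\begin{proof}
It is enough to treat $k=1$. Let $q$ be the sum of the squares of generators of $J$ and let $h\in(J^2)^*$. By \eqref{comp} some $h+Mq$ is positive semidefinite. By (Cl), $h\equiv\sum f_i^2$ modulo $J^2$. Then $f_i^2\in J^2\Oo_\beta$ for all $\beta$, so $f_i\in J^*=J$ and $h\in J^2$. Nilpotent elements lie in every $(\gtm^{2^k})^*=\gtm^{2^k}$, so they vanish.
\end{proof}

Let $B$ be the normalization of $A$.

\begin{lem}[Controlled approximation]\label{control}
Let $f\in\psd(A)$ and $N\geq1$. There are $f_i\in A$ with $f\equiv\sum f_i^2$ modulo $\gtm^N$ and $2v(f_i)\geq v(f)$, both for all $v\in\Vv$ and for the valuations $v=\operatorname{ord}_\gtq$ of all real height one primes $\gtq$ of $B$.
\end{lem}
\begin{proof}
The ideals $I_n:=\{h:\ 2v(h)\geq\min(v(f),n)\ \forall v\in\Vv\}$ decrease. Let $I$ be their intersection. By Chevalley's theorem \cite[Ch.VIII, Thm.13]{zs}, $I_n\subset I+\gtm^N$ for some $n\geq N$. Write $f\equiv\sum f_i^2$ modulo $\gtm^n$. Then $f_i\in I_n$, and after changing the $f_i$ modulo $\gtm^N$ we have $f_i\in I$.

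If $\gtq$ is maximal, $\operatorname{ord}_\gtq\in\Vv$. Otherwise take a resolution on which the strict transform of $V(\gtq)$ is regular. Its closed point is real, since $k(\gtq)$ is a field of Laurent series over the residue field of that point. Choose parameters $x,t$ there such that the curve is $x=0$. The monomial valuation $v_n$ with $v_n(x)=n$, $v_n(t)=1$ belongs to $\Vv$, and $v_n/n$ converges pointwise to $\operatorname{ord}_\gtq$.
\end{proof}

\subsection{Blow-ups}

\begin{prop}\label{blow}
Let $Y$ be the blow-up of an $\gtm$-primary ideal $J=J^*$, let $E$ be its reduced closed fibre, and let $\xi$ run over the generic points of $E$.
\begin{itemize}
\item[(i)] $Y$ is integrally closed in $U=Y\setminus E$.
\item[(ii)] Each $\Oo_{Y,\xi}$ is a discrete valuation ring. A section over $U$ of an invertible sheaf extends to $Y$ if it has no pole at any $\xi$.
\item[(iii)] Each $\xi$ is real, so its valuation $v_\xi$ belongs to $\Vv$.
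\end{itemize}
\end{prop}
\begin{proof}
Write $\Oo(1):=J\Oo_Y$, so that $H^0(\Oo(n))=J^n$ for large $n$. Let $S=A[J/t]$ be a chart.

(i) If $a/t^n$ is integral over $S$, then $at^{N-n}$ is integral over $J^N$ for large $N$. For $N=2^k$ it lies in $J^N$ by Lemma \ref{square}, so $a/t^n\in S$.

(ii) Localize at an associated prime $\gtp$ of $S/tS$. There is $u\in t^{-1}S\setminus S$ with $u\gtp\subset S$. By (i), $u$ is not integral, so $u\gtp=S$ and $S$ is a discrete valuation ring. Thus the associated points of $S[1/t]/S$ are the points $\xi$, which proves both claims.

(iii) Put $\bar v_\xi:=v_\xi/v_\xi(J)$. As $(J^d)^*J^{2^k-d}\subset J^{2^k}$, we have $\bar v_\xi\geq d$ on $(J^d)^*$. Suppose $\xi$ is not real. Then there is $g=a_0^2+\cdots+a_m^2$ with $a_i\in A$ and $\bar v_\xi(g)>2\bar v_\xi(a_0)$. Choose $b$ in some $J^d$ that generates $\Oo(d)$ at $\xi$ and at no other generic point of $E$. After multiplying the $a_i$ by a high power of $b$, there is a rational number $\lambda$ with
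$$
2\bar v_\xi(a_0)<\lambda<\bar v_\eta(g)\quad\text{for all generic points $\eta$ of $E$.}
$$
For large $n$ with $\lambda n\in\N$, (ii) gives $g^n\in J^{\lambda n}$. As $0\leq a_0^{2n}\leq g^n$ on $\Sper(A)$, we get $a_0^{2n}\in(J^{\lambda n})^*$. So $2\bar v_\xi(a_0)\geq\lambda$, a contradiction.
\end{proof}

By (i), the one-dimensional irreducible components of $Y$ are connected components. Hence every irreducible component of $Y$ contains some $\xi$. In particular, \emph{all maximal ideals of $B$ are real}.

If $\beta$ has support in $U$, then $\Oo_\beta$ dominates the local ring of a unique point of $E$, the \emph{centre} of $\beta$. This point is real.

\section{Necessary conditions}\label{s3}

We say that $A$ has \emph{small multiplicity} if $e(A/\gtp)<\mu(\kappa)$ for all minimal primes $\gtp$. Under the standing assumptions we prove:

\begin{thm}\label{nec}
If $A$ has small multiplicity, it is real rational.
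\end{thm}

In \S\ref{ss31} and \S\ref{ss32}, $Y$ is the blow-up of $\gtm$. The real closure of $\kappa$ at an ordering $\alpha$ is denoted by $R_\alpha$.

\subsection{Elements with only real zeros}\label{ss31}
Here the multiplicity is arbitrary. We look for hyperplane sections, defined over $\kappa$, with real zeros. As $\kappa$ need not be dense in $R_\alpha$, they cannot be found by approximation. The following lemma is the substitute.

\begin{lem}[Calibration]\label{calib}
Let $0\neq P\in\kappa[T]$ and let $\Omega$ be a non-empty set of orderings of $\kappa$. For $\alpha\in\Omega$ let $\sigma_\alpha\in R_\alpha$ be a positive root of $P$. There are positive integers $N,K$ and $c\in\Sos{\kappa}\setminus\{0\}$ such that $\sigma_\alpha^N/c\leq K$ for all $\alpha\in\Omega$, and $\sigma_\alpha^N/c\geq1/K$ for some $\alpha\in\Omega$.
\end{lem}
\begin{proof}
Write $P=\sum_{k=0}^da_kT^k$ and $N:=2\cdot d!$. The two largest of the numbers $|a_k|\sigma_\alpha^k$ differ by a factor at most $d$. So $\sigma_\alpha^N$ agrees up to a factor $d^N$ with one of the finitely many non-zero squares $(a_k/a_l)^{N/(l-k)}$. Call these $c_1,\ldots,c_m$, and let $c_{i(\alpha)}$ be the one attached to $\alpha$. Put
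$$
S_\alpha:=\{j:\ c_j\geq_\alpha c_{i(\alpha)}\},\qquad c:=\sum_S\Big(\sum_{j\in S}c_j^{-1}\Big)^{-1},
$$
where $S$ runs over the distinct sets $S_\alpha$. For every $\alpha$, the summand of $S_\alpha$ shows $c\geq_\alpha c_{i(\alpha)}/m$. Now choose $\alpha$ with $S_\alpha$ minimal under inclusion. Each $S$ either equals $S_\alpha$ or is not contained in it. In both cases $S$ contains an index $j$ with $c_j\leq_\alpha c_{i(\alpha)}$. Hence $c\leq_\alpha2^mc_{i(\alpha)}$.
\end{proof}

Fix a finite set $\Theta$ of closed points of $E$ containing those where $Y$ or $E$ is not regular. Regard $s\in\gtm$ as a section of $\Oo(1)|_E$. We call $s$ \emph{transversal} if it vanishes at no generic point of $E$, and its real zeros are simple and lie outside $\Theta$. We call it \emph{split} if, in addition, all its zeros are real.

Let $s$ be transversal. As a section of $\Oo(1)$ on $Y$ it defines a Cartier divisor that is finite over $A$, hence a disjoint union of local schemes. At a real zero $P$, the local equations $x$ of this divisor and $t$ of $E$ are regular parameters. The piece through $P$ is then $\Spec k(P)[[t]]$. We call it a \emph{real arc} of $s$.

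\begin{prop}[Split generators]\label{split}
The split elements generate $\gtm$.
\end{prop}
\begin{proof}
Transversal elements generate $\gtm$ by Bertini's theorem, and the number of their zeros is bounded. So it suffices to show that a transversal element $s$ that is not split is a $\kappa$-linear combination of two transversal elements with more real zeros.

Write the divisor of $s$ as $\Gamma+\Delta$, where $\Gamma$ is the union of the real arcs. Then $\Delta\neq\varnothing$, and $s$ is a section of $L:=\Oo(1)(-\Gamma)$ with divisor $\Delta$. Put $E^\circ:=E\setminus\Delta$. For each $\alpha$, the set $E^\circ(R_\alpha)=E(R_\alpha)$ is closed and bounded. Let $H_n$ be the set of functions $(g/s^n)|_{E^\circ}$, with $g\in A\cap H^0(L^n)$, whose absolute value is bounded on all the sets $E(R_\alpha)$ by one integer.

\step{1} \emph{Each element of $H_{2^k}$ is a polynomial with integer coefficients in elements of $H_1$.}

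Let $g/s^{2n}\in H_{2n}$ have absolute value less than $K\in\N$. By Artin--Lang this bound holds at all orderings of all residue fields of $E^\circ$. Every centre lies in $E^\circ$, so $f:=Ks^{2n}+g\in\psd(A)$. Apply Lemma \ref{control}. The inequalities at the points $\xi$ and along $\Gamma$ give $f_i\in H^0(L^n)$. If the approximation is close enough, $f-\sum f_i^2\in\gtm H^0(L^{2n})$ by Artin--Rees. Thus $K+g/s^{2n}=\sum(f_i/s^n)^2$ on $E^\circ$, and $f_i/s^n\in H_n$. The claim follows by induction.

\step{2} \emph{Some element of some $H_{2^k}$ varies by more than an infinitesimal on a semialgebraically connected component of some $E(R_\alpha)$.} Infinitesimals are taken with respect to $\Q$.

As $\Delta$ is affine, the maps $H^1(L^{n-1})\to H^1(L^n)$ given by $s$ are onto. These modules have finite length, so the maps are bijective for large $n$. Hence some $g\in H^0(L^n)\subset A$ generates $L^n$ along $\Delta$. The function $\varphi:=(g/s^n)|_{E^\circ}$ has a pole, so it is non-constant on some curve of $E$.

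A regular function on $E^\circ$ has finitely many \emph{critical values}, meaning values at geometric points where its differential vanishes or $E^\circ$ is not a smooth curve. Its maximum on a connected component of $E(R_\alpha)$ is one of them. Let $0\neq Q\in\kappa[T]$ vanish at the critical values of $\varphi$, and put $G:=Q(\varphi)^2$. Then $G$ has a zero on every connected component of every $E(R_\alpha)$.

Let $\Omega$ be the set of $\alpha$ such that $G$ takes a positive value on $E(R_\alpha)$. It is non-empty by Proposition \ref{blow}(iii). For $\alpha\in\Omega$, the maximum $\sigma_\alpha$ of $G$ is a critical value of $G$. By Lemma \ref{calib}, a function $G^N/c$ belongs to $H_{2^k}$ for large $k$, and it takes both the value $0$ and a value $\geq1/K$ on one connected component.

\step{3} By Steps 1 and 2, some $s_1/s\in H_1$ varies by more than an infinitesimal on that component. It is bounded by an integer, so it takes infinitely many rational values $\lambda$ there. For all but finitely many of them, the section $s_1-\lambda s$ of $L$ vanishes at no generic point of $E$, and its zeros on $E^\circ$ are simple and avoid $\Theta\cup\Gamma$. Then $s_1-\lambda s\in\gtm$ is transversal and has more real zeros than $s$. Two such values of $\lambda$ finish the proof.
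\end{proof}

\subsection{The first blow-up}\label{ss32}
For the rest of the section $A$ has small multiplicity.

\begin{prop}[Vanishing]\label{van}
$H^1(Y,\Oo_Y)=0$.
\end{prop}
\begin{proof}
Choose $k\geq1$ such that $L:=\Oo(k)$ satisfies $H^1(L)=0$ and $H^0(L)\subset\gtm$. Apply Proposition \ref{split} $k$ times, enlarging $\Theta$ each time, to get $k$ split elements without common zeros. Their product $s$ is a section of $L$ whose divisor $\Gamma$ is a disjoint union of real arcs $\Gamma_j=\Spec F_j[[t]]$, with closed points $P_j$. The degree $[F_j:\kappa]$ is at most the degree of the curve of $E$ through $P_j$. That curve lies in the projectivized tangent cone of some $A/\gtp$, so
\begin{equation}\label{deg}
[F_j:\kappa]\leq e(A/\gtp)<\mu(\kappa).
\end{equation}
At $P_j$ write $s=x\ell$, where $\ell$ generates $L$. For a tuple $\mathbf n=(n_j)$ of non-negative integers, let $\Jj_{\mathbf n}$ be the ideal sheaf equal to $(x,t^{n_j})$ at $P_j$ and trivial elsewhere. We prove $H^1(\Jj_{\mathbf n}L)=0$ by induction on $\sum n_j$.

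Assume this for $\Jj=\Jj_{\mathbf n}$, and take any $c_j\in\Sos{F_j}\setminus\{0\}$. The exact sequence
$$
0\to\Jj L\xrightarrow{\ s\ }\Jj^2L^2\to\bigoplus_jt^{2n_j}L^2|_{\Gamma_j}\to0
$$
provides $g\in H^0(\Jj^2L^2)\subset\gtm$ that restricts to $c_jt^{2n_j}\ell^2$ on each $\Gamma_j$.

We claim that $f:=g+Ms^2\in\psd(A)$ for some $M\in\Sos{\kappa}$. By \eqref{comp} we may argue at a single $\beta$ with support in $U$. If its centre is not on $\Gamma$, then $g\in s^2\Oo_\beta$ and the claim is clear. If its centre is $P_j$, then
$$
g=\ell^2(ct^{2n_j}+axt^{n_j}+bx^2),\qquad a,b,c\in\Oo_{Y,P_j},
$$
where $c$ is a unit with residue $c_j$. So $c>_\beta0$, and any $M\geq_\beta a^2/4c-b$ works.

Apply Lemma \ref{control} to $f$ with $N$ large. The valuations $v_\xi$ and the $t$-adic valuations of the $\Gamma_j$ belong to $\Vv$. They show that $f_i\in H^0(\Jj L)$. Let $V_j\subset F_j$ be the $\kappa$-space of coefficients of $t^{n_j}\ell$ in the restrictions to $\Gamma_j$ of the sections of $\Jj L$. Comparing leading coefficients gives $c_j\in\Sos{V_j}$. As $c_j$ was arbitrary, $V_j=F_j$ by \eqref{deg} and Lemma \ref{hyper}. If $\Jj'$ is obtained by increasing $n_j$ by one, the sequence $0\to\Jj'L\to\Jj L\to F_j\to0$ now gives $H^1(\Jj'L)=0$. This completes the induction.

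So $H^0(L)\to H^0(L|_\Gamma)$ is onto modulo $\gtm$, hence onto. The sequence $0\to\Oo_Y\to L\to L|_\Gamma\to0$ then embeds $H^1(\Oo_Y)$ in $H^1(L)=0$.
\end{proof}

\begin{prop}\label{points}
Let $y$ be a closed point of $Y$.
\begin{itemize}
\item[(i)] If $y$ is not real, $Y$ is regular at $y$.
\item[(ii)] If $y$ is real, $\widehat\Oo_{Y,y}$ has property {\rm(Cl)} and small multiplicity.
\end{itemize}
\end{prop}
\begin{proof}
(i) It suffices to show that $E$ is regular at $y$ and is a Cartier divisor at $y$.

Proposition \ref{van} gives $H^1(\Oo_E)=0$. So over $\bar\kappa$ the curves of $E$ are smooth, and the incidence graph of curves and singular points is a forest. A singular point has at least two neighbours, so one of them is farther than it from the centre of its tree. The Galois stabilizer of that curve fixes the point. Thus the residue field of a singular point of $E$ embeds in some $k(\xi)$ and is real. Hence $E$ is regular at $y$.

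Let ${\mathcal I}$ be the ideal sheaf of $E$. For large $n$, the ideal
$$
J:=H^0({\mathcal I}(n))=\{h\in A:\ v_\xi(h)>nv_\xi(\gtm)\text{ for all }\xi\}
$$
generates ${\mathcal I}(n)$ and satisfies $J=J^*$. Let $Y'$ be its blow-up. The blow-up $W$ of $Y$ along ${\mathcal I}$ is closed in $Y\times_AY'$. A curve in the fibre of $W$ over $y$ would therefore map onto a curve of the closed fibre of $Y'$. By Proposition \ref{blow}, $W\to Y'$ is an isomorphism over the generic point of the latter curve, and that point is real. This would make $k(y)$ real. So $W\to Y$ is finite near $y$, and it is an isomorphism there by Proposition \ref{blow}(i). Thus ${\mathcal I}$ is invertible at $y$.

(ii) Let $S=A[\gtm/t]$ be a chart containing $y$ and let $g\in\psd(\Oo_{Y,y})$. We are free to multiply $g$ by squares of units, so assume $g\in S$. The set $\{g<0\}\subset\Sper(S)$ is covered by the sets $\{u=0\}$ with $u(y)\neq0$. By compactness we may assume $g\in\psd(S)$. Write $g=g_0/t^{2n-2}$ with $g_0\in\gtm^{2n-2}$. Then $t^2g_0\in\psd(A)$. Lemma \ref{control} gives $t^2g_0\equiv\sum f_i^2$ modulo $\gtm^{2n+k}$ with $f_i\in H^0(\Oo(n))$, for any $k$. So $g\equiv\sum(f_i/t^n)^2$ modulo $t^k$. Thus $\Oo_{Y,y}$ has (Cl), and so does its completion by Lemma \ref{dense}.

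The components of $Y$ are the blow-ups of the rings $A/\gtp$. Multiplicity does not increase when a closed point is blown up, nor on passing to a branch of the completion. Finally, $\mu(k(y))\geq\mu(\kappa)$.
\end{proof}

\subsection{Towers of blow-ups}
A \emph{tower} is a scheme $Y$ obtained from the blow-up of $\gtm$ by blowing up finitely many real closed points in succession. Every tower satisfies:
\begin{itemize}
\item[(T1)] $H^1(Y,\Oo_Y)=0$.
\item[(T2)] The generic points of the closed fibre are real, and $Y$ is regular at them.
\item[(T3)] The non-real closed points are regular.
\end{itemize}
This follows by induction from Propositions \ref{blow}, \ref{van} and \ref{points}, applied to the completed local ring of the point being blown up. For (T1), a blow-up $\pi\colon Y'\to Y$ has $R^1\pi_*\Oo_{Y'}=0$ by flat base change, and $\pi_*\Oo_{Y'}/\Oo_Y$ has finite length.

Let $\nu\colon\overline Y\to Y$ be the normalization and $\Qq:=\nu_*\Oo_{\overline Y}/\Oo_Y$. By (T2) the support of $\Qq$ is finite over $A$. So (T1) gives
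\begin{equation}\label{norm}
H^1(\overline Y,\Oo_{\overline Y})=0,\qquad B\to H^0(Y,\Qq)\ \text{ is onto.}
\end{equation}

\begin{lem}\label{divide}
Let $\gtp\in U$ and let $w$ be a discrete rank one valuation of $k(\gtp)$ dominating $A$. Starting from a tower, blow up the centre of $w$ repeatedly, and assume it is always a real closed point. Let $a,b\in A$ satisfy $w(b)\leq w(a)$ and $w(b)<\infty$. Then eventually, near the centre, $b$ divides $a$ and vanishes only on the closed fibre.
\end{lem}
\begin{proof}
If $b$ is not a unit at the centre, neither is $a$. After one blow-up, divide both by the equation of the exceptional divisor. This lowers $w(b)$, and we repeat until $b$ is a unit.
\end{proof}

\subsection{Proof of Theorem \ref{nec}}
We already know that $A$ is reduced and that the maximal ideals of $B$ are real.

\step{1} \emph{The singularities of $B$ are rational and have real exceptional curves.}

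Let $X$ be the minimal resolution of $B$ and $w$ the valuation of an exceptional curve. Choose $a,b\in A$ such that $a/b$ is a $w$-unit with residue transcendental over $\kappa$. By Lemma \ref{divide}, the centre of $w$ cannot remain a real closed point forever. It cannot be a non-real closed point either. Such a point is regular by (T3), so the rational map to $X$ is defined there, and the centre of $w$ on $X$ would be closed.

Hence on a suitable tower the centres of all these valuations are curves. They are real by (T2). By Zariski's main theorem $\overline Y$ dominates $X$, so $H^1(X,\Oo_X)\subset H^1(\overline Y,\Oo_{\overline Y})=0$.

\step{2} \emph{The singular curves.} Assume $r>0$ and let $T:=A\setminus\bigcup\gtp_i$. Let $w_i$ be the valuation of $D_i$. Its centre $y_i$ on a tower is a non-regular closed point, so it is real, and Lemma \ref{divide} applies. Taking for $a/b$ a lift of a primitive element of the residue field of $D_i$, we see that this field is some $k(y_i)$. So it is real. Put
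$$
W:=\{\phi\in B_T:\ \phi\bmod\gtq_j\in C_j\text{ for all }j\},\qquad W_0:=W\cap A_T.
$$
These rings map onto $C$ and $D$ respectively. We claim that $W\subset B+W_0$.

Let $\phi\in W$. As $C$ is integral over $D$, there is a monic $P\in W_0[x]$ with $P(\phi)\in\rad(B_T)$. As $B_T/A_T$ has finite length, a power of $P(\phi)$ lies in $W_0$. So $\phi$ is integral over $W_0$. Choose $b\in T$ such that $\phi$ comes from $B[1/b]$ and satisfies there a monic equation with coefficients $a_k/b$, where $a_k\in A$ and $w_i(a_k)\geq w_i(b)$ for all $i$.

By Lemma \ref{divide} there are a tower $Y$ and a neighbourhood $V$ of the points $y_i$ on which $b$ divides all $a_k$ and vanishes only on the closed fibre. Then $\phi$ is a section of $\nu_*\Oo_{\overline Y}$ over $V$. Outside $V$ the support of $\Qq$ has only isolated points, so the class of $\phi$ extends by zero to a global section of $\Qq$. The claim follows from \eqref{norm}.

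There are three consequences. First, $C=\rho(B)+D$, so (R2) holds. Second, the residue field of $C_j$ is the sum of a residue field of $B$ and one of $D$. By counting dimensions over $\kappa$ it equals one of them, so (R3) holds. Third, the image of $\rad(B_T)\subset W$ in $B_T/A_T$ is an $A_T$-module that is finite over $A$. As $T$ meets $\gtm$, it is zero by Nakayama's lemma. Therefore
\begin{equation}\label{aprime}
\rho^{-1}(D)\subset A':=\{b\in B:\ b\in A_\gtp\text{ for all }\gtp\in U\}.
\end{equation}
This inclusion is trivial if $r=0$.

\step{3} \emph{Condition} (R1). Put $\gtr:=\rad(A')$. By \eqref{aprime} it suffices to show $\gtr\subset A$. The module $A'/A$ has finite length, so $A$ contains a power of $\gtr$.

Call a non-zerodivisor $h\in\gtr$ \emph{totally real} if its zeros in $U$ are regular real points. Split elements are totally real, and so are products of totally real elements. Suppose $h$ is totally real, $g\in A'$ and $h^2g\in\psd(A)$. The elements $f_i$ given by Lemma \ref{control} for $h^2g$ are divisible by $h$ in $B$. The quotients lie in $A'$, because $h$ is a unit at the non-regular points of $U$. By Artin--Rees we obtain, for every $N$,
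\begin{equation}\label{div}
g\equiv\sum u_i^2\mod\gtm^NA',\qquad u_i\in A',\quad hu_i\in A.
\end{equation}

The complete local ring $A^+:=\kappa+\gtr$ also has punctured spectrum $U$. For $g\in\psd(A^+)\cap\gtr$, apply \eqref{div} with $h$ a high power of a split element. The $u_i$ lie in $\gtr$, since the maximal ideals of $A'$ are real. Together with Lemma \ref{units}, this shows that $A^+$ has (Cl). By Proposition \ref{split} for $A^+$, the ideal $\gtr$ is generated by totally real elements, and so are its powers.

Assume $\gtr^{n+1}\subset A$ with $n\geq1$, and let $h\in\gtr^n$ be totally real. Write $A'=\gtr\oplus\prod k_l$, where the $k_l\supset\kappa$ are coefficient fields of the local factors. Put $V_l:=\{c\in k_l:\ ch\in A\}$. For $c\in\Sos{k_l}$ we have $ch^2\in\gtr^{2n}\subset A$, and $ch^2\in\psd(A)$. In \eqref{div} for $g=c$, each $u_i$ is congruent modulo $\gtr$ to some $c_i\in k_l$, because the other factors are real. As $h\gtr\subset A$, we get $c_i\in V_l$. So $\Sos{V_l}=\Sos{k_l}$.

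The field $k_l$ embeds in the residue field of the normalization of some $A/\gtp$, so $[k_l:\kappa]\leq e(A/\gtp)<\mu(\kappa)$. By Lemma \ref{hyper}, $V_l=k_l$. Thus $hA'\subset A$, and $\gtr^n\subset A$. Descending induction gives $\gtr\subset A$.

\step{4} \emph{Condition} (R4). We work in one local factor $B_0$ of $B$. Let $u\in B_0$ be a unit that is a sum of squares in the field of fractions. It is positive at each prime cone whose support is a regular point \cite[Lem.0.1]{sch1}. If $B_0$ is regular, Lemma \ref{units} applies.

Otherwise $B_0$ has finite class group by Step 1. So there is $h_0\in B_0$ whose prime divisors are exactly the $\gtq_j$ belonging to this factor. Let $h$ be the product of $h_0$ and a split element. All prime divisors of $h$ are real. By (R1), the element $uh^2$, extended by zero to the other factors, lies in $\gtm$. It vanishes at all non-regular points, so it belongs to $\psd(A)$. By Lemma \ref{control} it is a limit in $B_0$ of sums of squares of multiples of $h$. By Artin--Rees the residue of $u$ is a sum of squares, and Lemma \ref{units} applies again.\qed

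\section{Sufficient conditions}\label{s4}

In this section the rings need not be henselian. We write $\langle\cdot,\cdot\rangle$ for the standard bilinear form on $m$-tuples, and $|g|^2:=\langle g,g\rangle$.

\subsection{The normal case}

\begin{prop}\label{normal}
Let $S$ be an excellent normal semilocal domain whose localizations at maximal ideals are real rational. Then $\psd(S)=\Sos{S}$.
\end{prop}
\begin{proof}
Let $K$ be the field of fractions, $X$ the minimal resolution, and $f\in\psd(S)$. Write $f=|g|^2$ with $g\in K^m$.

\step{1} \emph{There is a locally free sheaf $\Ee\subset K^m$ of rank $m$ on $X$, on which the form is unimodular, with $g\in H^0(\Ee)$.}

Let $\Oo$ be the local ring of a point of codimension one. If $g\in\Oo^m$, put $\Lambda:=\Oo^m$. Otherwise let $n$ be the largest order of pole of a coordinate of $g$, and take Kneser's neighbour lattice
$$
\Lambda:=\Oo g+\Lambda_0,\qquad\Lambda_0:=\{v\in\Oo^m:\ \langle v,g\rangle\in\Oo\}.
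$$
The form is integral on $\Lambda$. Both $\Oo^m/\Lambda_0$ and $\Lambda/\Lambda_0$ have length $n$, so $\Lambda$ is unimodular. Almost all these lattices are standard, so they are the stalks of a coherent reflexive sheaf $\Ee$ \cite[Ch.VII, \S4]{bo}. As $X$ is regular of dimension $\leq2$, this sheaf is locally free. Its discriminant is a unit in codimension one, hence everywhere.

\step{2} \emph{Locally over $\Spec(S)$, the sheaf $\Ee$ is free.}

For this step assume $S$ local and singular, with residue field $k$. Let $E$ be the reduced exceptional divisor. It is geometrically connected and geometrically reduced, so $H^0(\Oo_E)=k$. Since $H^1(\Oo_X)=0$, it follows that $H^1(\Oo_X(-E))=0$.

A generic point $\xi$ of $E$ is real. So each $v\in K^m$ with $|v|^2\in\Oo_{X,\xi}$ has coordinates in $\Oo_{X,\xi}$. Thus $\Ee_\xi=\Oo_{X,\xi}^m$, and the form on $\Ee\otimes k(\xi)$ is anisotropic.

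We show $H^1(\Ee(-E)|_Z)=0$ by induction on the effective exceptional cycle $Z$. If $Z>0$, duality and Riemann--Roch on the Gorenstein curve $Z$ give
$$
\deg\omega_Z(E)=-\chi(\Oo_Z)-\chi(\Oo_Z(-E))<0,
$$
because neither sheaf on the right has first cohomology. So $N:=\omega_Z(E)|_G$ has negative degree for some integral curve $G\leq Z$. The kernel of $\Ee(-E)|_Z\to\Ee(-E)|_{Z-G}$ is $\Ee(G-Z-E)|_G$. By adjunction and the self-duality of $\Ee$, its first cohomology is dual to $H^0(G,\Ee\otimes N)$. A section $v$ of $\Ee\otimes N$ has $|v|^2\in H^0(N^2)=0$, so $v=0$ by anisotropy. This completes the induction. By the theorem on formal functions, $H^1(\Ee(-E))=0$.

As $(\det\Ee)^2$ is trivial, $\chi(\Ee|_E)=m$. So $\Ee|_E$ has $m$ linearly independent sections. The $k$-valued form on $H^0(\Ee|_E)$ is anisotropic, so their Gram determinant is non-zero. They lift to sections of $\Ee$ whose Gram determinant is a unit of $S$. These lifts form a basis of $\Ee$.

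\step{3} By Step 2, $H^0(\Ee)$ is a projective $S$-module with a unimodular form. As $S$ is semilocal and contains $\Q$, there is an orthogonal basis $e_i$. Writing $g=\sum g_ie_i$ gives $f=\sum u_ig_i^2$, where $g_i\in S$ and $u_i=|e_i|^2\in S^\times\cap\Sos{K}$. Each $u_i$ is positive at the prime cones with regular support \cite[Lem.0.1]{sch1}. By (R4) it is positive at those supported at singular points. Lemma \ref{units} finishes the proof.
\end{proof}

\subsection{Gluing}
Let $A$ be real rational, and form $B,C,D$ for $A$ itself. By excellence, normalizations and regular loci commute with completion. So the completions of $B,C,D$ are the rings attached to $\widehat A$. By faithful flatness, (R1) and the equality $C=\rho(B)+D$ hold for $A$. All maximal ideals of $B$, $C$ and $D$ are real.

\begin{lem}[Factorization of rotations]\label{factor}
Each $\theta\in SO_m(C)$ has the form $\theta_D\,\rho(\theta_B)$ with $\theta_D\in SO_m(D)$ and $\theta_B\in SO_m(B)$.
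\end{lem}
\begin{proof}
Let $S\supset\Q$ be a semilocal ring and $I\subset\rad(S)$ an ideal. The Cayley transform $\theta\mapsto(1-\theta)(1+\theta)^{-1}$ identifies the rotations congruent to $1$ modulo $I$ with the skew matrices over $I$. Over a field, a rotation is a product of an even number of reflections. Lifting reflections and skew matrices, we see that $SO_m(S)\to SO_m(S/I)$ is onto. We now multiply $\theta$ on the left by elements of $SO_m(D)$ and on the right by elements of $SO_m(B)$ until it becomes $1$.

\step{1} \emph{Residue fields.} Form a graph whose vertices $v$ are the maximal ideals of $B$ and $D$, and whose edges $e$ are those of $C$. An edge joins its two contractions. The difference map $\prod k(v)\to\prod k(e)$ is onto, and it remains so if edges or isolated vertices are deleted. Its kernel contains $1$. So, if there is an edge and no isolated vertex,
$$
\sum_v[k(v):\kappa]>\sum_e[k(e):\kappa]=\tfrac12\sum_v\sum_{e\ni v}[k(e):\kappa].
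$$
Hence some vertex $v$ lies on a single edge $e$ and has $k(v)=k(e)$. Solve the factorization problem on the other edges by induction, and then choose the rotation at $v$ to solve it on $e$. We may thus assume $\theta\equiv1$ modulo $\rad(C)$.

\step{2} \emph{Nilpotents.} The module $C/\rho(B)$ has finite length, so $\gtm^NC\subset\rho(\gtm B)$ for some $N$. Work modulo $\gtm^N$. Each of the three rings is then the direct sum of its radical and its maximal \'etale subalgebra over a coefficient field of $A/\gtm^N$. Homomorphisms respect this decomposition. So $\mathfrak j:=\rad(C)$ is the sum of the images of $\rad(D)$ and $\rad(B)$.

Suppose $\theta\equiv1$ modulo $\mathfrak j^k$. Write $\log\theta=a+b$, with $a$ and $b$ coming from skew matrices over $\rad(D)$ and $\rad(B)$. Modulo $\mathfrak j^{k+1}$ we have $[a,b]=[a,\log\theta]=0$, and hence $\exp(-a)\,\theta\exp(-b)=1$. Iterating, we reach $\theta\equiv1$ modulo $\gtm^NC$.

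\step{3} The Cayley transform of $\theta$ now lifts to a skew matrix over $\gtm B$. So $\theta$ comes from $SO_m(B)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assume (a) and let $f\in\psd(A)$. By Lemma \ref{units} we may assume $f\in\gtm$. Proposition \ref{normal} applies to the factors of $B$ and $D$. So $f=|u|^2$ in $B$ and $f=|w|^2$ in $D$, for some $u\in B^m$, $w\in D^m$ and $m\geq2$. The entries of $u$ lie in $\rad(B)$, since the maximal ideals of $B$ are real.

Over the real field of fractions of $C_j$, some rotation sends $\rho(u)$ to $w$. Its rows have length $1$ and the maximal ideals of $C_j$ are real, so its entries lie in $C_j$. We obtain $\theta\in SO_m(C)$ with $\theta\rho(u)=w$. Factor $\theta$ as in Lemma \ref{factor}. Then $\rho(\theta_Bu)=\theta_D^{-1}w\in D^m$. By (R1) the entries of $\theta_Bu$ lie in $\gtm$, and $f=|\theta_Bu|^2\in\Sos{A}$.

This proves (b), hence (d). Applied to $\widehat A$, it proves (c). Conversely, each of (b), (c), (d) implies (Cl) for $\widehat A$ by Lemma \ref{dense}. Under the bound on multiplicities, Theorem \ref{nec} gives (a).\qed

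\section{Proof of Theorem \ref{three}}\label{s5}

\subsection{Necessity of the list}
By Lemma \ref{dense} we may assume that $A=\kappa[[x,y,z]]/\gta$ has property (Cl). We follow the case division of \cite[\S3]{f3}, checking that (Cl) is enough for it. The ring $A$ is reduced. An element of order one is neither positive semidefinite nor in $(\gtm^2)^*=\gtm^2$.

After a linear change of coordinates, Weierstrass preparation makes $z$ integral over the ideal $(x,y)$. By \eqref{comp}, some $M(x^2+y^2)-z^2$ is positive semidefinite. It is a sum of squares modulo $\gtm^3$, so $\gta$ contains a series of order $2$. The same argument works in two variables.

\smallskip\noindent{\sc Case 1.} \emph{$\gta$ is not principal.} Then $\gta=\varphi\gtb$, where $\gtb$ is an intersection of height two primes. Both $\varphi$ and some element of $\gtb$ have order one, and we take $\varphi=z$. No element of $\gtb$ has linear part $z$, since otherwise $z\in(\gtm^2)^*$. So we may assume $\gtb=(x,\psi(y,z))$. The retract $\kappa[[y,z]]/(z\psi)$ of $A$ inherits (Cl), so $\psi$ has order one. Taking it as the coordinate $y$ gives $\gta=(zx,zy)$.

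\smallskip
In the other cases $\gta=(z^2-F(x,y))$. The order of $F$ is $2$ or $3$, since otherwise $z\in(\gtm^2)^*$.

\smallskip\noindent{\sc Case 2.} \emph{$F$ has order $2$.} We may assume $F=ax^2+by^\ell$ with $a\neq0$ and $\ell\geq2$. Suppose $a\in-\Sos{\kappa}$, so that $z^2\leq by^\ell$ on $\Sper(A)$. If $b=0$, or $\ell\geq4$, or $\ell=2$ and $b\in-\Sos{\kappa}$, then $z\in(\gtm^2)^*$. If $\ell=3$ and $b\ne0$, then $by\in\psd(A)$. All this is impossible. So, exchanging $x$ and $y$ if needed, $a\notin-\Sos{\kappa}$. A rescaling makes $b=1$ if $b\neq0$ and $\ell$ is odd.

It remains to prove $(*)$ in case (i). Let $c$ be as in $(*)$. At a prime cone where $c<0$ we have $a,b<0$, which forces $y=0$. So $cy^2\in\psd(A)$. Modulo $\gtm^3$ we obtain
$$
cy^2=\sum\ell_i^2+\lambda q,
$$
where the $\ell_i$ are linear forms, $\lambda\in\kappa$, and $q$ is the initial form of $z^2-F$. The form $q(x,0,z)=z^2-ax^2$ is indefinite at some ordering. Setting $y=0$ therefore gives $\lambda=0$, and so $c\in\Sos{\kappa}$.

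\smallskip\noindent{\sc Case 3.} \emph{$F$ has order $3$.} The coordinate changes in \cite[\S3.2]{f3} do not use positivity. They reduce $F$ either to one of (iv)--(ix), with an arbitrary $a\neq0$ in (iv) and (vii), or to $x^3+g$ with $g\in(xy^4,y^6)$. If $a\in-\Sos{\kappa}$, then $y\in\psd(A)$ in (iv) and $x\in\psd(A)$ in (vii). For $F=x^3+g$, the inequalities $x<_\beta0\leq_\beta F$ force $x\in y^2\Oo_\beta$. Then some $x+My^2$ lies in $\psd(A)$ by \eqref{comp}. These possibilities are excluded, and the list remains.

\subsection{Sufficiency of the list}
By Theorem \ref{main} it is enough to check that the listed rings are real rational.

For $(zx,zy)$ we have $B=\kappa[[x,y]]\times\kappa[[z]]$, $C=0$ and $\gtm=\rad(B)$. In (iii), $B=\kappa'[[x,y]]$ and $z=wx$, where $\kappa'=\kappa[w]/(w^2-a)$ is a real field or $\kappa\times\kappa$. In (v), $B=\kappa[[x,w]]$ with $y=w^2$ and $z=wx$. In these two cases $A=\kappa[[y]]+xB$, $C=B/xB$ and $D=\kappa[[y]]$. Conditions (R1)--(R4) are clear for all three rings.

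The other rings are Du Val singularities over $\bar\kappa$. So they are normal and rational, and they are resolved by blowing up singular points. One blow-up produces exceptional curves with real function fields: the conic $z^2=ax^2+by^2$, the line pair $z^2=ax^2$, or a line over $\kappa$. Disregarding $(*)$, its singular points are again of the isolated types in the list, over real fields. Indeed, the main chart is $z^2=F(xy,y)/y^2$, and completing squares gives:
$$
\begin{array}{l|l|l}
F&F(xy,y)/y^2&\text{singular points}\\\hline
ax^2+by^\ell&ax^2+by^{\ell-2}&\text{(i) or (ii); none if }\ell\leq3\\
\text{(iv)},\ k\geq5&x^2y+(-1)^kay^{k-2}&\text{(iv)}\\
\text{(iv)},\ k=4&x^2y+ay^2&\text{(i), with the same }a\\
\text{(iv)},\ k=3&y(x^2-a)&z^2=uv\text{ over }\kappa(\sqrt a)\\
\text{(vi)}&y(x^3+ax+b)&z^2=uv\text{ over a cubic field}\\
\text{(vii)}&x^3y+ay^2&\text{(i), with the same }a\\
\text{(viii)}&x^3y+xy^2&\text{(iv), with }k=5,\ a=1/4\\
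\text{(ix)}&x^3y+y^3&\text{(viii)}
\end{array}
$$
The only singular point outside this chart is a point $z^2=uv$ over $\kappa$ in case (iv). The equation $z^2=uv$ is of type (i), and cubic extensions of real fields are real. So (R3) follows by induction.

For (R4), let $c\in\kappa$ be the residue of a unit that is a sum of squares in the field of fractions. The singularity is isolated, so $c>_\alpha0$ whenever $z^2=F$ has a non-zero solution $(x,y,z)$ in $tR_\alpha[[t]]$. For every $\alpha$ we may take $(0,t^2,t^{2k+1})$ in (ii), $(t,0,0)$ in (iv), and $(t^2,0,t^3)$ in (vi)--(ix). In (i), take $(t,0,\sqrt a\,t)$ if $a>_\alpha0$ and $(0,t,\sqrt b\,t^k)$ if $b>_\alpha0$, and use $(*)$. In all cases $c\in\Sos{\kappa}$, so the unit is a sum of squares.\qed

\section{Proof of Theorem \ref{sharp}}\label{s6}

\subsection{No balanced extension has degree at most four}
Let $F|k$ be balanced of degree $n\leq4$, and let $\alpha$ be an ordering of $k$ that extends to $F$. One of the following cases occurs.

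\smallskip\noindent{\sc Case 1.} \emph{$F$ has $n$ embeddings in $R_\alpha$.} Let $H\subset F$ be the $\Q$-algebra of elements whose conjugates are all bounded by integers. Taking standard parts of the embeddings gives homomorphisms $\lambda_1,\ldots,\lambda_n\colon H\to\R$. Some element of $H$ separates the distinct ones. A suitable rational polynomial $w$ in that element satisfies $\lambda_1(w)>1$, and $|\lambda_i(w)|<1/n$ whenever $\lambda_i\neq\lambda_1$. Write $w^2=\sum v_j^2$ with $v_j$ of trace zero. Then $v_j\in H$. The real vectors $(\lambda_i(v_j))_j$ have lengths $|\lambda_i(w)|$ and add up to zero. Those with $\lambda_i=\lambda_1$ coincide, so this contradicts the triangle inequality.

\smallskip\noindent{\sc Case 2.} \emph{$n=3$.} Write $F=k(\theta)$ and choose $M\in k$ such that $M+\theta$ is totally positive. By Lemma \ref{hyper}, $M+\theta=\sum(a_i+b_i\theta)^2$ with $a_i,b_i\in k$. The coefficient of $\theta^2$ forces all $b_i$ to vanish, which is absurd.

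\smallskip\noindent{\sc Case 3.} \emph{$n=4$ and $F$ has exactly two embeddings in $R_\alpha$.} They induce different orderings of $F$, so some $\theta$ has opposite signs at them. After a small perturbation $\theta$ is primitive, and its minimal polynomial satisfies $P(0)<_\alpha0$. Choose $M\in k$ such that $M\theta^2-1$ is totally positive. By Lemma \ref{hyper} for the span of $1,\theta,\theta^2$, there is $\lambda\in k$ such that $MT^2-1+\lambda P$ is a sum of squares in $k[T]$. The coefficient of $T^4$ gives $\lambda\geq_\alpha0$. Then the value at $T=0$ is negative, a contradiction.

\subsection{A balanced quintic}
Let $F:=\Q(\sqrt[5]2)$, so that $F\otimes\R=\R\times\C^2$. Let $\Omega$ be the convex cone generated by the squares of the trace zero elements of this algebra. The squares of $(0,z,-z)$ and $(0,z,-\bar z)$, for $z\in\C$, fill two planes. Their sum is the hyperplane $\operatorname{Re}w_1=\operatorname{Re}w_2$ of $0\times\C^2$. The squares of $(0,i,0)$ and $(0,0,i)$ lie on opposite sides of it. Adding the square of $(2,-1,0)$, we get $\Omega=\R_{\geq0}\times\C^2$.

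The convex cone generated by the squares of the trace zero elements of $F$ is dense in $\Omega$, so it contains the interior of $\Omega$. Thus each non-zero $c\in\Sos{F}$ is $\sum\lambda_jv_j^2$, with real $\lambda_j>0$ and $v_j\in F$ of trace zero. By Carath\'eodory's theorem we may take the $v_j^2$ linearly independent. Then the $\lambda_j$ are rational, hence sums of rational squares. So $F|\Q$ is balanced, and (i) is proved.

\subsection{Henselian fields}
Let $\kappa$ be as in (ii), with residue field $R$, and let $F|k|\kappa$ be finite with $F$ real. A henselian valuation of a real field has real residue field, so $k$ and $F$ both have residue field $R$. If $1=\sum v_j^2$ in $F$, all $v_j$ lie in the valuation ring and one of them has a residue $a\neq0$. Its trace has residue $[F:k]a\neq0$. So $F|k$ is not balanced, which proves (ii).

\subsection{The additional rings}
Let $F|k$ be balanced and let $V$ be the kernel of the trace. Let $\gtn$ be the maximal ideal of $B:=F[[x,y]]$, and put
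$$
A:=k+Vx+Fy+\gtn^2.
$$
This is a complete local domain with residue field $k$ and normalization $B$. As $\gtm B=\gtn$, its multiplicity is $[F:k]$. Condition (R1) fails, because $C=0$ and $x\notin A$.

Let $f\in\psd(A)\cap\gtm$. By Proposition \ref{normal}, $f=|u|^2$ for an $m$-tuple $u$ with entries in $\gtn$. Let $a\in F^m$ be the vector of coefficients of $x$ in $u$. After padding with zeros, $|a|^2=|a'|^2$ for some $a'\in V^m$. Choose $\theta\in O_m(F)$ with $\theta a=a'$. The entries of $\theta u$ lie in $A$, and $f=|\theta u|^2$. With Lemma \ref{units} this gives $\psd(A)=\Sos{A}$, which proves (iii).\qed

\end{document}
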